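\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ga}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the infinite oscillation estimates for supercritical semilinear elliptic equations in discs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Naimen proved that radial blow-up solutions of supercritical exponential equations in a disc carry infinitely many bubbles, and he determined their shape on and between the bubbles. We give a short, self-contained proof. After one logarithmic rescaling, the solutions converge to an explicit bouncing trajectory. Its impacts are the bubbles, and its arcs give the oscillation estimates. The concentration theorem, on which the original proof rests, becomes a by-product, and several hypotheses turn out to be unnecessary. The same compactness lemma produces a singular solution around which the bifurcation diagram oscillates infinitely often.
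\end{abstract}

\tableofcontents

\section{Introduction}
This paper concerns large radial solutions of
\begin{equation}\label{p0}
\begin{cases}
-\Delta u=\la h(|x|)f(u),\quad u>0&\text{in }D,\\
u=0&\text{on }\partial D,
\end{cases}
\end{equation}
where $D\subset\R^2$ is the unit disc and $\la>0$. The model nonlinearities are $e^{u^p}$ with $p>2$ and iterated exponentials.

For $f(u)=e^u$ in a ball of dimension between $3$ and $9$, Joseph and Lundgren \cite{JL} found that the solution curve oscillates infinitely often around one value of $\la$. In the plane this requires faster growth. The study of the planar problem goes back to Atkinson--Peletier \cite{AP} and McLeod--McLeod \cite{MM}, and the latter authors described large solutions heuristically by a bouncing process. Naimen made this picture precise, first for growth like $e^{u^p}$ (see \cite{N0}) and then for general growth. In \cite{N1} he detected an infinite sequence of bubbles and computed their masses and heights. In \cite{N2} he deduced sharp oscillation estimates. Together with the singular solutions of \cite{FIRT}, these show that the bifurcation diagram oscillates.

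There are other approaches to the diagram. Kumagai \cite{K1} obtained infinitely many turning points for analytic $f$. Kikuchi and Kumagai \cite{KK} proved oscillation by a Lyapunov function method, under conditions on five derivatives of $\log f$. Kumagai \cite{K2} enlarged this class and showed that singular solutions may or may not be unique. Towers of bubbles in other domains are constructed in \cite{DGM}. To our knowledge, none of these works reproves the sharp estimates of \cite[Theorem 2.1]{N2}.

Our aim is a direct proof of that theorem. We also derive its applications in \cite{N2}. We use only calculus and the basic theory of ordinary differential equations, and no result from the papers above.

\subsection{Radial setting and growth condition}
The following two conditions are assumed throughout.
\begin{enumerate}
\item[(H0)] $h\in C^1([0,1])$ is positive, $f\in C^1([0,\infty))$ is nonnegative, and $f$ is positive and of class $C^2$ on some interval $[t_0,\infty)$.
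\item[(G)] The function $g=\log f$ satisfies $g'>0$ and $g''>0$ on $[t_0,\infty)$, and
\[
\lim_{t\to\infty}\frac{g'(t)^2}{g(t)g''(t)}=q\in[1,2).
\]
\end{enumerate}
Define $p\in(2,\infty]$ by $1/p+1/q=1$. Since $g(t)\to\infty$, we may assume $t_0>0$ and $g(t_0)>0$. Note that $f'=g'f$ increases on $[t_0,\infty)$.

Condition (G) is one part of hypothesis (H1) in \cite{N2}. We do not need the rest of (H1), which imposes monotonicity and structure conditions when $q=1$. Nor do we assume hypothesis (H2) there, namely $\inf_{t>0}f(t)/t>0$.

A radial solution of \eqref{p0} with central value $\mu$ is a function $u\in C^2([0,1])$ with
\begin{equation}\label{p}
\begin{cases}
-u''-\frac1ru'=\la hf(u),\quad u>0\quad\text{in }(0,1),\\
u(0)=\mu,\quad u'(0)=0=u(1).
\end{cases}
\end{equation}

\subsection{Recurrence formulas and limit profiles}
For $0<y\le1$ let
\[
\Lambda(y)=\int_y^1x^{-1/q}\,dx=
\begin{cases}p(1-y^{1/p})&\text{if }q>1,\\ \log(1/y)&\text{if }q=1.\end{cases}
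\]
Starting from $a_1=2$ and $\eta_1=1$, define $\eta_{k+1}\in(0,\eta_k)$ and $a_{k+1}$ by
\begin{equation}\label{rec}
\frac{2}{2+a_k}\Lambda\Big(\frac{\eta_{k+1}}{\eta_k}\Big)=1-\frac{\eta_{k+1}}{\eta_k},
\qquad
\frac{2-a_{k+1}}{2+a_k}=\Big(\frac{\eta_{k+1}}{\eta_k}\Big)^{1/q}.
\end{equation}
Lemma \ref{lem:arc} shows that this is well defined. With $\delta_k=\eta_k^{1/p}$, these are the two systems of recurrence formulas of \cite{N1,N2}, written as one. The limit profiles are
\[
z_k(R)=\log\frac{2a_k^2b_k}{R^{2-a_k}(1+b_kR^{a_k})^2},\qquad b_k=(\sqrt2/a_k)^{a_k}.
\]

\subsection{The method and its sources}
The proof in \cite{N2} starts from the concentration theorem of \cite{N1}, which supplies the mass of each bubble and shows that the annuli between bubbles carry no mass. These facts are then inserted into a Green type identity.

We find the global shape first. Regard $X=g(u)/g(\mu)$ as a function of $\tau=\log(\sqrt\la\,r)/g(\mu)$. As $\mu\to\infty$, three things happen.
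\begin{enumerate}
\item The function $X$ stays below the line $X=-2\tau$, because $\la r^2f'(u)$ is bounded.
\item Strictly below this line the nonlinearity is exponentially small, and $X$ solves $X'=-cX^{1/q}$.
\item Reflection at the line is elastic, because a certain energy is uniformly Lipschitz in $\tau$.
\end{enumerate}
These facts determine the limit, and \eqref{rec} is the passage from one impact to the next. No mass estimate between the bubbles, Green type identity or Pohozaev identity is needed.

Several ingredients are borrowed. The logarithmic variable and the monotone quantity in Lemma \ref{lem:sys} go back to Atkinson and Peletier \cite{AP}, and the bouncing picture to \cite{MM}. Obtaining elastic impacts from a steep potential by controlling the energy is the usual penalty method for bounce problems \cite{BP,BG}. A model equation for the motion below a singular solution, with a damping that changes sign at $q=2$, appears in \cite{K2}; it plays a role similar to that of our arcs in Lemma \ref{lem:damp}. The use of intersection numbers for the diagram follows Miyamoto \cite{Mi} and \cite{N2}, and we carry it out with the classical Pr\"ufer angle.

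\subsection{Organization}
Section \ref{sec:main} states the results, and Section \ref{sec:pre} contains three elementary lemmas. The main theorem is proved in Subsection \ref{sub:proof}. The rest of Section \ref{sec:osc} treats concentration and intersections, and Section \ref{sec:bif} treats the bifurcation diagram.

\section{Main results}\label{sec:main}
Let $(\la_n,\mu_n,u_n)$ be solutions of \eqref{p} with $\mu_n\to\infty$. We say that a sequence of radii $(r_n)$ has \emph{level} $\eta\in(0,1]$ if $t_n=u_n(r_n)$ satisfies
\begin{equation}\label{level}
\begin{cases}
t_n/\mu_n\to\eta^{1/p}&\text{if }q>1,\\[1mm]
t_n=\mu_n-\Big(\log\dfrac1\eta+o(1)\Big)\dfrac{g(\mu_n)}{g'(\mu_n)}&\text{if }q=1.
\end{cases}
\end{equation}

\subsection{Oscillation estimates}
Our main theorem is \cite[Theorem 2.1]{N2}, including the construction of the intervals to which it refers. No subsequence has to be taken.

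\begin{theorem}\label{th:osc}
For each $k\in\mathbb N$ and all large $n$ there are radii
\[
0\le\bar\rho_{k,n}<r_{k,n}<\rho_{k,n}<\bar\rho_{k+1,n}<1,\qquad\bar\rho_{1,n}=0,
\]
with the following properties. Every sequence in $[\bar\rho_{k,n},\rho_{k,n}]$ has level $\eta_k$. If $\ga_{k,n}>0$ is defined by $\la_nh(r_{k,n})f'(u_n(r_{k,n}))\ga_{k,n}^2=1$, then
\begin{equation}\label{scales}
\rho_{k,n}\to0,\qquad\frac{\bar\rho_{k,n}}{\ga_{k,n}}\to0,\qquad
\frac{r_{k,n}}{\ga_{k,n}}\to\frac{a_k}{\sqrt2},\qquad\frac{\rho_{k,n}}{\ga_{k,n}}\to\infty.
\end{equation}
Moreover, the following estimates hold.
\begin{enumerate}
\item[(i)] Let $r_n\in[\bar\rho_{k,n},\rho_{k,n}]$ be positive and $R_n=r_n/\ga_{k,n}$. Then
\[
\begin{split}
g(u_n(r_n))&+\log g'(u_n(r_n))\\
&=2\log\frac1{\sqrt{\la_n}r_n}+\log\frac{2a_k^2b_kR_n^{a_k}}{h(0)(1+b_kR_n^{a_k})^2}+o(1).
\end{split}
\]
Also $g(u_n(r_n))=(2+o(1))\log(1/r_n)$, provided, when $k=1$, that $\log R_n=o(g(\mu_n))$.
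\item[(ii)] Let $q>1$, $r_n\in[\rho_{k,n},\bar\rho_{k+1,n}]$ and $u_n(r_n)/\mu_n\to\delta\in[\delta_{k+1},\delta_k]$. Then
\begin{equation}\label{neck}
g(u_n(r_n))=(\alpha+o(1))\log\frac1{\sqrt{\la_n}r_n}=(\alpha+o(1))\log\frac1{r_n}
\end{equation}
with
\[
\alpha=\frac{2(\delta/\delta_k)^p}{1-\frac{2p}{2+a_k}(1-\delta/\delta_k)}.
\]
\item[(iii)] Let $q=1$, and let $r_n\in[\rho_{k,n},\bar\rho_{k+1,n}]$ have level $\eta\in[\eta_{k+1},\eta_k]$. Then \eqref{neck} holds with
\[
\alpha=\frac{2\eta/\eta_k}{1-\frac2{2+a_k}\log(\eta_k/\eta)}.
\]
\end{enumerate}
\end{theorem}

These intervals also have all the other properties in the concentration theorem of \cite{N1}, as stated in \cite[Theorem 1.1]{N2}. Here those properties are consequences of the proof.

\begin{proposition}\label{pr:conc}
The radii in Theorem \ref{th:osc} can be chosen so that the functions
\[
z_{k,n}(R)=g'(u_n(r_{k,n}))\big(u_n(\ga_{k,n}R)-u_n(r_{k,n})\big)
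\]
satisfy $\|z_{k,n}-z_k\|_{C^2([\bar\rho_{k,n}/\ga_{k,n},\,\rho_{k,n}/\ga_{k,n}])}\to0$. Both
\[
\int_{\bar\rho_{k,n}}^{\rho_{k,n}}\la_nhf'(u_n)r\,dr
\quad\text{and}\quad
g'(u_n(r_{k,n}))\int_{\bar\rho_{k,n}}^{\rho_{k,n}}\la_nhf(u_n)r\,dr
\]
tend to $2a_k$, while
\[
g'(\mu_n)\int_{\rho_{k,n}}^{\bar\rho_{k+1,n}}\la_nhf(u_n)r\,dr\to0.
\]
Finally, $\log\la_n=o(g(\mu_n))$ and $\log(1/r_{k,n})/g(\mu_n)\to\eta_k/2$, and the sum $\sum_k2a_k$ of the limit masses is infinite.
\end{proposition}

\subsection{Intersection properties}
Let $U$ be continuous for small $r>0$, with $U(r)\to\infty$ as $r\to0$. Condition (C) of \cite{N2} can be written as
\begin{equation}\tag{C}
\liminf_{r\to0}\frac{g(U(r))}{\log(1/r)}\ge2,\qquad\lim_{r\to0}r^2f'(U(r))=0.
\end{equation}
It is invariant under dilations of $r$. The next statement corresponds to \cite[Propositions 2.5 and 4.6]{N2}.

\begin{proposition}\label{pr:int}
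Let $U$ satisfy (C). Put $U_n=U(\sqrt{\la_n}\,\cdot)$; if $(\la_n)$ is bounded, $U_n=U$ is also allowed. For each $k$ and all large $n$, the function $u_n-U_n$ has zeros $r_{k,n}^-<r_{k,n}<r_{k,n}^+$, and both sequences have level $\eta_k$. In particular, the number of zeros tends to infinity.
\end{proposition}

Under (H2) the sequence $(\la_n)$ is bounded, as one sees by testing \eqref{p0} with the first Dirichlet eigenfunction.

\subsection{Oscillations around singular solutions}\label{sub:bd}
In this subsection we assume in addition that $h\equiv1$ and $f>0$ on $(0,\infty)$. Then \eqref{p} has exactly one solution $(\la(\mu),u(\mu,\cdot))$ for each $\mu>0$. A \emph{singular solution} is a pair $(\la^*,U^*)\in(0,\infty)\times C^2((0,1])$ that satisfies the first line of \eqref{p}, with $U^*(1)=0$ and $U^*(r)\to\infty$ as $r\to0$. The following theorem contains \cite[Theorem 2.6]{N2}.

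\begin{theorem}\label{th:bif}
Let $(\la^*,U^*)$ be a singular solution satisfying (C). As $\mu\to\infty$,
\begin{enumerate}
\item[(i)] $\la(\mu)-\la^*$ changes sign infinitely often;
\item[(ii)] $u_r(\mu,1)-(U^*)'(1)$ changes sign infinitely often;
\item[(iii)] the number of zeros of $u(\mu,\cdot)-U^*$ in $(0,1)$ tends to infinity.
\end{enumerate}
\end{theorem}

By (i) and the continuity of $\la(\mu)$, problem \eqref{p0} has an unbounded sequence of solutions for $\la=\la^*$, and the number of its solutions tends to infinity as $\la\to\la^*$.

In \cite[Theorem 2.9]{N2}, the required singular solution is taken from \cite{FIRT} under a further hypothesis (H3), which involves five derivatives of $g$. This hypothesis can be dropped.

\begin{theorem}\label{th:sing}
Every sequence $\mu_n\to\infty$ has a subsequence along which $(\la(\mu_n),u(\mu_n,\cdot))$ converges in $\R\times C^2_{\rm loc}((0,1])$ to a singular solution satisfying (C). In particular, the conclusions of Theorem \ref{th:bif} hold for some singular solution.
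\end{theorem}

Convergence along subsequences to a singular solution was first proved in \cite{K1}. That the limits satisfy (C) was conjectured in \cite[Subsection 2.3]{N2}. Oscillation of $\la(\mu)$ without (H3) was already obtained in \cite{KK,K2}, under other hypotheses which imply (G).

\section{Preliminaries}\label{sec:pre}
\subsection{Consequences of the growth condition}
\begin{lemma}\label{lem:g}
We have $\log g'(t)=o(g(t))$ as $t\to\infty$. Let $\mu_n\to\infty$, $t_n\le\mu_n$ and $\eta\in(0,1]$. Then \eqref{level} holds if and only if $g(t_n)/g(\mu_n)\to\eta$. In that case $g'(t_n)/g'(\mu_n)\to\eta^{1/q}$, and $t_n/\mu_n\to1$ if $q=1$.
\end{lemma}
\begin{proof}
By (G), $(\log g')'=(1/q+o(1))(\log g)'$. Integration gives the first assertion. It also shows that $g(t_n)/g(\mu_n)\to\eta$ implies $g'(t_n)/g'(\mu_n)\to\eta^{1/q}$.

Put $\ell=g/g'$. Then $\ell'\to1/p$, so $\ell(t)/t\to1/p$. If $g(t_n)/g(\mu_n)\to\eta$, then $t_n\to\infty$ and
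\[
\int_{t_n}^{\mu_n}\frac{dt}{\ell(t)}\to\log\frac1\eta.
\]
For $q>1$ the integral equals $(p+o(1))\log(\mu_n/t_n)$. For $q=1$ we have $(\log\ell)'=o(1)(\log g)'$, so it equals $(1+o(1))(\mu_n-t_n)/\ell(\mu_n)$, where $\ell(\mu_n)=o(\mu_n)$. This proves \eqref{level} and the last assertion. For the converse, compare $t_n$ with $g^{-1}(\eta'g(\mu_n))$ for $\eta'\in(0,1]\setminus\{\eta\}$, using what was just proved.
\end{proof}

\subsection{Identities and bounds}
For a solution of \eqref{p} with $\mu>t_0$, put
\[
s=\log(\sqrt\la\,r),\qquad S=\log\sqrt\la,\qquad v(s)=u(r),\qquad m=-v'.
\]
Then $m'=h(r)e^{2s}f(v)$ on $(-\infty,S]$ and $m(-\infty)=0$. Hence $v$ is concave and strictly decreasing. On the half-line where $v\ge t_0$, define
\[
\phi=h(r)e^{2s}f'(v),\qquad\psi=-(g(v))'=g'(v)m,\qquad E=\phi+\tfrac12(\psi-2)^2.
\]
Thus
\begin{equation}\label{logphi}
\log\phi=g(v)+\log g'(v)+2s+\log h(r).
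\end{equation}
With $\e=g''(v)/g'(v)^2$ and $\theta=rh'(r)/h(r)$, differentiation gives
\begin{equation}\label{sys}
\phi'=\phi\,(2-\psi+\theta-\e\psi),\qquad\psi'=\phi-\e\psi^2.
\end{equation}
When $\e=\theta=0$, this system conserves $E$. For $a>0$, its solution with initial value $(a^2/2,2)$ is then
\[
\Phi_a(\xi)=\frac{2a^2e^{a\xi}}{(1+e^{a\xi})^2},\qquad\Psi_a(\xi)=2+a\tanh\frac{a\xi}2.
\]

\begin{lemma}\label{lem:sys}
There is a constant $C$, depending only on $f$ and $h$, such that wherever $v\ge t_0$,
\[
0<\phi,\psi\le C,\qquad\e+|\theta|+|E'|\le\frac C{g(v)}.
\]
\end{lemma}
\begin{proof}
Let $\kappa=2+\max_{[0,1]}|h'/h|$. The function $A=m'+\frac12g'(v)m^2-\kappa m$ vanishes at $-\infty$, and
\[
A'=(2+\theta-\kappa)m'-\tfrac12g''(v)m^3\le0.
\]
So $g'(v)A=\phi+\frac12\psi^2-\kappa\psi\le0$, which gives $\psi\le2\kappa$ and $\phi\le\kappa^2/2$. Integrating $\psi\le2\kappa$ up to the point where $v=t_0$, we get $g(v)-g(t_0)\le2\kappa\log(1/r)$. Hence $|\theta|\le Cr\le C/g(v)$. The bound on $\e$ follows from (G). Finally, by \eqref{sys},
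\[
E'=\phi(\theta-\e\psi)-\e\psi^2(\psi-2).\qedhere
\]
\end{proof}

\subsection{The recurrence formulas as a return map}
Given $0<a\le2$ and $\eta>0$, consider for $\tau\ge-\eta/2$ the positive solution of
\begin{equation}\label{arc}
X'=-(2+a)(X/\eta)^{1/q},\qquad X(-\eta/2)=\eta.
\end{equation}
Separation of variables gives
\begin{equation}\label{arc2}
-2\tau=\eta\Big(1-\frac2{2+a}\Lambda(X/\eta)\Big).
\end{equation}
The function $W=X+2\tau$ is convex and starts from $0$ with slope $-a$.

\begin{lemma}\label{lem:arc}
The function $W$ returns to $0$ exactly once. Its slope there is a continuous function $T(a)$ of $a$ alone, and $0<T(a)<a$. If $(a,\eta)=(a_k,\eta_k)$, the return occurs at $X=\eta_{k+1}$ with slope $a_{k+1}$. Moreover,
\[
a_k\to0,\qquad\eta_k\to0,\qquad\eta_{k+1}/\eta_k\to1,\qquad\textstyle\sum_ka_k=\infty.
\]
\end{lemma}
\begin{proof}
By \eqref{arc2}, $W=\eta P(X/\eta)$ with $P(x)=\frac2{2+a}\Lambda(x)-1+x$. The function $P$ is strictly convex, $P(1)=0<P'(1)$, and $P(0+)=\frac{2p}{2+a}-1>0$. So $P$ has exactly one zero $y\in(0,1)$, and $P'(y)<0$. Therefore $\bar a=T(a)=2-(2+a)y^{1/q}$ is positive and continuous in $a$. These equations for $y$ and $\bar a$ are \eqref{rec}.

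Substituting $2+w=(2+a)x^{1/q}$ in $\int_y^1P'(x)\,dx=0$ yields
\[
\int_0^aw(2+w)^{q-2}\,dw=\int_0^{\bar a}w(2-w)^{q-2}\,dw.
\]
By the mean value theorem, $(\bar a/a)^2=\big(\frac{2-w_2}{2+w_1}\big)^{2-q}$ for some $w_1\in(0,a)$ and $w_2\in(0,\bar a)$. Since $1\le q<2$,
\[
y\le y^{(2-q)/q}\le(\bar a/a)^2<1.
\]
Thus $T(a)<a$, and $a_k\to0$ by the continuity of $T$. The same inequality gives $\eta_k\le a_k^2/4\to0$. The last two assertions now follow from the second formula in \eqref{rec}.
\end{proof}

\section{Oscillation and intersection estimates}\label{sec:osc}
\subsection{Proof of Theorem \ref{th:osc}}\label{sub:proof}
A subscript $n$ marks the quantities attached to $u_n$. Given numbers $G_n\to\infty$, put
\[
X_n(\tau)=\frac{g(v_n(G_n\tau))}{G_n}
\]
as long as $v_n\ge t_0$, and continue $X_n$ to the right by the constant $g(t_0)/G_n$. We shall take $G_n=g(\mu_n)$ here and make a different choice in Section \ref{sec:bif}.

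Suppose that $X_n(-1)$ is bounded. The functions $X_n$ are nonincreasing and, by Lemma \ref{lem:sys}, uniformly Lipschitz. So a subsequence converges to some $X\ge0$. On compact subsets of $I=\{X>0\}$, the same lemma shows that the functions $E_n(G_n\,\cdot)$ are uniformly bounded and uniformly Lipschitz. Hence, along a subsequence,
\begin{equation}\label{conv}
X_n\to X\ \text{ in }C_{\rm loc}(\R),\qquad E_n(G_n\,\cdot)\to\cE\ \text{ in }C_{\rm loc}(I).
\end{equation}

\begin{lemma}\label{lem:key}
Assume \eqref{conv} and put $W=X+2\tau$. Then $W\le0$ on $I$, and the following hold.
\begin{enumerate}
\item[(a)] On each component of $I\cap\{W<0\}$ we have $X'=-cX^{1/q}$ for a constant $c\ge0$, and $\cE=\frac12(W')^2$.
\item[(b)] Let $\sigma\in I$, $W(\sigma)=0$ and $\cE(\sigma)=a^2/2$ with $a>0$. Then there are points $s_n=(\sigma+o(1))G_n$ such that
\begin{equation}\label{bubble}
(\phi_n,\psi_n)(s_n+\cdot)\to(\Phi_a,\Psi_a)\quad\text{in }C_{\rm loc}(\R).
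\end{equation}
Moreover, $W<0$ in a punctured neighborhood of $\sigma$, and $W'(\sigma\pm)=\mp a$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{logphi} and Lemma \ref{lem:g}, $G_n^{-1}\log\phi_n(G_n\,\cdot)\to W$ in $C_{\rm loc}(I)$. Since $\phi_n\le C$, we get $W\le0$.

(a) On compact subsets of the component, $G_n\phi_n\to0$ uniformly, and $G_n\e_n\to1/(qX)$ uniformly by (G). By \eqref{sys},
\[
X_n'=-\psi_n,\qquad X_n''=-G_n\phi_n+G_n\e_n(X_n')^2.
\]
So $X_n''$ is bounded. Hence $X_n\to X$ in $C^1$, and then in $C^2$ by the equation. The limit solves $X''=(X')^2/(qX)$, that is, $(X^{-1/q}X')'=0$. Also $E_n\to\frac12(X'+2)^2$.

(b) The function $W(\tau)-(\tau-\sigma)^2$ has a strict maximum on $I$ at $\sigma$. Therefore $X_n(\tau)+2\tau-(\tau-\sigma)^2$ has local maximum points $\sigma_n\to\sigma$. At $s_n=G_n\sigma_n$ we get
\[
\psi_n=2-2(\sigma_n-\sigma)\to2,\qquad\phi_n=E_n-\tfrac12(\psi_n-2)^2\to a^2/2.
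\]
Since $\e_n$ and $\theta_n$ are $O(1/G_n)$, continuous dependence for \eqref{sys} gives \eqref{bubble}.

For $s/G_n$ in a fixed neighborhood of $\sigma$, \eqref{sys} also gives $\psi_n'\ge-C/G_n$. Integrating from $s_n\pm1$, we find
\[
\pm\big(\psi_n(G_n\tau)-2\big)\ge a\tanh(a/2)-C|\tau-\sigma|-o(1),
\]
locally uniformly for small $\pm(\tau-\sigma)>0$. As $(X_n+2\tau)'=2-\psi_n$, the limit $W$ increases strictly just before $\sigma$ and decreases strictly just after it. So (a) applies on both sides, and the continuity of $\cE$ gives $W'(\sigma\pm)=\mp a$.
\end{proof}

For the rest of this section, $G_n=g(\mu_n)$ and $\tau_k=-\eta_k/2$.

\begin{lemma}\label{lem:lim}
The convergence \eqref{conv} holds for the whole sequence, with $I=(-\infty,0)$. We have $X=1$ on $(-\infty,\tau_1]$. On $[\tau_k,\tau_{k+1}]$, the function $X$ solves \eqref{arc} with $(a,\eta)=(a_k,\eta_k)$, and $\cE(\tau_k)=a_k^2/2$. Moreover, $\log\la_n=o(G_n)$.
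\end{lemma}
\begin{proof}
As $X_n\le1$, every subsequence has a further subsequence satisfying \eqref{conv}. Integrating $\psi_n'\le\phi_n\le Ce^{2s}f'(\mu_n)$ twice from $-\infty$ gives
\[
0\le1-X_n(\tau)\le Ce^{2G_n\tau}f'(\mu_n)/G_n\to0\qquad\text{for }\tau<-1/2.
\]
Hence $X=1$ and $\cE=2$ on $(-\infty,\tau_1]$.

Suppose that $X(\tau_k)=\eta_k$ and $\cE(\tau_k)=a_k^2/2$, as we have just shown for $k=1$. By Lemma \ref{lem:key}, $W$ leaves $0$ at $\tau_k$ with slope $-a_k$, and $X$ solves \eqref{arc} for as long as $X>0>W$. By Lemma \ref{lem:arc}, this lasts exactly until $\tau_{k+1}$, where $X=\eta_{k+1}$ and $\cE=a_{k+1}^2/2$. Since $\eta_k\to0$, induction determines $X$ and $\cE$ on $(-\infty,0)$, and $X=0$ on $[0,\infty)$. The limit is unique, so the whole sequence converges.

Recall that $S_n=\log\sqrt{\la_n}$. From $I=(-\infty,0)$ we get $\liminf S_n/G_n\ge0$. If $S_n\ge cG_n$ along a subsequence for some $c>0$, then by concavity
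\[
v_n(S_n/2)\ge\frac{S_n/2}{S_n+G_n}\,v_n(-G_n)\to\infty.
\]
This forces $\phi_n(S_n/2)\to\infty$, contrary to Lemma \ref{lem:sys}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:osc}]
\emph{Choice of the radii.} Let $s_{k,n}$ be given by Lemma \ref{lem:key}(b) at $\sigma=\tau_k$, and put $r_{k,n}=e^{s_{k,n}}/\sqrt{\la_n}$. Locally uniformly in $\xi$,
\begin{equation}\label{window}
\frac{\phi_n(s_{k,n}+\xi)}{\Phi_{a_k}(\xi)}\to1,\qquad\psi_n(s_{k,n}+\xi)-\Psi_{a_k}(\xi)\to0.
\end{equation}
For $k=1$ this also holds uniformly for $\xi\le-1$. Indeed, on that half-line the monotonicity of $m_n$ and $g'$, together with Lemma \ref{lem:g}, gives
\[
\psi_n(s_{1,n}+\xi)\le g'(\mu_n)\,m_n(s_{1,n}-1)\to\Psi_2(-1)<1.
\]
So $(\log\phi_n)'\ge1$ there for large $n$. Hence $\phi_n\le Ce^\xi$, and $\psi_n\le Ce^\xi$ because $\psi_n'\le\phi_n$. By dominated convergence,
\[
\Big(\log\frac{\phi_n}{h\,\Phi_2}\Big)'=\Psi_2-(1+\e_n)\psi_n\to0\quad\text{in }L^1(-\infty,-1).
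\]
Since $r_{1,n}\to0$, we have $h\to h(0)$ uniformly there, and the claim follows.

By a diagonal argument, there are $L_{k,n}\to\infty$ with $L_{k,n}=o(G_n)$ such that \eqref{window} is uniform for $|\xi|\le L_{k,n}$, and for $\xi\le L_{1,n}$ if $k=1$. Any smaller sequence tending to infinity serves as well. Set
\[
\rho_{k,n}=r_{k,n}e^{L_{k,n}},\qquad\bar\rho_{k,n}=r_{k,n}e^{-L_{k,n}}\ \ (k\ge2),\qquad\bar\rho_{1,n}=0.
\]
By Lemma \ref{lem:lim}, these radii are ordered as stated, $\rho_{k,n}\to0$, and $g(u_n)/G_n\to\eta_k$ uniformly on $[\bar\rho_{k,n},\rho_{k,n}]$. Lemma \ref{lem:g} turns the last fact into the assertion about levels. The rest of \eqref{scales} follows from $(r_{k,n}/\ga_{k,n})^2=\phi_n(s_{k,n})\to a_k^2/2$.

\emph{Proof of (i).} Put $\xi_n=\log(r_n/r_{k,n})=\log(\sqrt2R_n/a_k)+o(1)$. Since $\log\Phi_{a_k}$ is Lipschitz, \eqref{window} gives
\[
\phi_n(s_{k,n}+\xi_n)=(1+o(1))\frac{2a_k^2b_kR_n^{a_k}}{(1+b_kR_n^{a_k})^2}.
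\]
By \eqref{logphi}, this is the first formula. In the second formula we have $\xi_n=o(G_n)$. So $\log(1/r_n)/G_n\to\eta_k/2$, while $g(u_n(r_n))/G_n\to\eta_k$.

\emph{Proof of (ii) and (iii).} Let $r_n\in[r_{k,n},r_{k+1,n}]$ have level $\eta$, where $\eta=\delta^p$ in case (ii). Then $g(u_n(r_n))/G_n\to\eta$ by Lemma \ref{lem:g}. By Lemma \ref{lem:lim}, $\log(\sqrt{\la_n}r_n)/G_n$ tends to the unique $\tau\in[\tau_k,\tau_{k+1}]$ with $X(\tau)=\eta$, and so does $(\log r_n)/G_n$. Thus \eqref{neck} holds, and \eqref{arc2} gives
\[
\alpha=\frac{\eta}{-\tau}=\frac{2\eta/\eta_k}{1-\frac2{2+a_k}\Lambda(\eta/\eta_k)}.
\]
This is the stated value in both cases.
\end{proof}

\begin{remark}
Our centers agree with those of \cite{N1,N2} up to a factor $1+o(1)$. Indeed, let $(r_n')$ have level $\eta_k$, and suppose that $\phi_n(s_n')\to a_k^2/2$ at $s_n'=\log(\sqrt{\la_n}r_n')$. Then $s_n'/G_n\to\tau_k$ by \eqref{logphi}, so $E_n(s_n')\to a_k^2/2$ and $\psi_n(s_n')\to2$. Now \eqref{bubble} and $\psi_n'\ge-C/G_n$ force $s_n'-s_{k,n}\to0$. The endpoints play no role in (ii) and (iii), which we proved on all of $[r_{k,n},r_{k+1,n}]$. In (i) they only have to recede slowly enough, as they do in \cite[Lemma 4.1]{N2}.
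\end{remark}

\subsection{Proofs of Propositions \ref{pr:conc} and \ref{pr:int}}
\begin{proof}[Proof of Proposition \ref{pr:conc}]
By Lemma \ref{lem:g}, $g'(u_n)/g'(\mu_n)\to\eta_k^{1/q}$ uniformly on $[\bar\rho_{k,n},\rho_{k,n}]$. Hence (i) gives
\[
-(Rz_{k,n}')'=(1+o(1))Re^{z_k}=-(1+o(1))(Rz_k')'
\]
uniformly on the rescaled interval. At $R=r_{k,n}/\ga_{k,n}$ we have $z_{k,n}=0$ and $Rz_{k,n}'\to-2$. These are the values for $z_k$ at $a_k/\sqrt2$, so integration gives $z_{k,n}\to z_k$ in $C^2_{\rm loc}((0,\infty))$. For $k=1$ we start the first integration at $R=0$ and obtain convergence in $C^2_{\rm loc}([0,\infty))$. Decreasing $L_{k,n}$ if necessary gives the first assertion.

Next, $\la_nhf'(u_n)r\,dr=\phi_n\,ds$, $f'=g'f$ and $\int_\R\Phi_a=2a$. So \eqref{window} gives both limits $2a_k$. Since $\la_nhf(u_n)r\,dr=dm_n$ and $m_n=\psi_n/g'(v_n)$, the third expression tends to
\[
(2-a_{k+1})\eta_{k+1}^{-1/q}-(2+a_k)\eta_k^{-1/q},
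\]
which is zero by \eqref{rec}. The remaining assertions follow from Lemmas \ref{lem:arc} and \ref{lem:lim}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:int}]
At $r=r_{k,n}$ we have $\la_nr^2f'(U_n)\to0$ by (C), whereas $\la_nr^2f'(u_n)\to a_k^2/(2h(0))$. So $u_n>U_n$ there for large $n$.

Now fix $\tau<0$ with $W(\tau)<0$. At $r=e^{G_n\tau}/\sqrt{\la_n}$, condition (C) and Lemma \ref{lem:lim} give
\[
\liminf_{n\to\infty}\frac{g(U_n)}{G_n}\ge-2\tau>X(\tau)=\lim_{n\to\infty}\frac{g(u_n)}{G_n}.
\]
So $u_n<U_n$ there for large $n$. Such $\tau$ exist arbitrarily close to $\tau_k$ on both sides. Therefore the nearest zeros $r_{k,n}^\pm$ on either side of $r_{k,n}$ exist and satisfy $\log(\sqrt{\la_n}r_{k,n}^\pm)/G_n\to\tau_k$. They have level $\eta_k$ by Lemma \ref{lem:g}.
\end{proof}

\section{Oscillations around singular solutions}\label{sec:bif}
We work under the assumptions of Subsection \ref{sub:bd}. Extend $f$ by $f(t)=f(0)$ for $t<0$, so that it is locally Lipschitz on $\R$. By the standard theory of the radial initial value problem, the equation
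\begin{equation}\label{v}
-v''=e^{2s}f(v)
\end{equation}
has a unique solution $v_\mu$ on $\R$ with $v_\mu(-\infty)=\mu>0$ and $v_\mu'(-\infty)=0$, and $\mu\mapsto v_\mu$ is continuous into $C^1_{\rm loc}(\R)$. Since $v_\mu$ is concave and strictly decreasing, it has a single zero, which is simple. This zero is $\log\sqrt{\la(\mu)}$.

\subsection{Proof of Theorem \ref{th:bif}}
\begin{proof}
Put $S^*=\log\sqrt{\la^*}$, $V(s)=U^*(e^{s-S^*})$ and $d=V-v_\mu$ for $s\le S^*$. By uniqueness for \eqref{v}, $(d,d')$ never vanishes. Write
\[
(d,d')=\varrho\,(\sin\omega,\cos\omega),\qquad\varrho>0,
\]
with $\omega$ continuous in $s$ and $\omega\in(0,\pi)$ on the half-line where $V>\mu$. Then $\omega$ is continuous in $(\mu,s)$. At a zero of $d$ we have $\omega'=1$, so multiples of $\pi$ are crossed only upwards. By Proposition \ref{pr:int} with $U=U^*(\cdot/\sqrt{\la^*})$, the number of zeros of $d$ tends to infinity with $\mu$. Hence $\omega(\mu,S^*)\to\infty$, and this continuous function takes every value modulo $2\pi$ at arbitrarily large $\mu$.

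The values $\pi/2$ and $3\pi/2$ give $\la(\mu)<\la^*$ and $\la(\mu)>\la^*$, respectively. The values $0$ and $\pi$ give $\la(\mu)=\la^*$ and the two signs of $d'(S^*)=(U^*)'(1)-u_r(\mu,1)$. This proves (i) and (ii).

Assertion (iii) is Proposition \ref{pr:int} with $U_n=U^*$, once $\la(\mu)$ is known to be bounded as $\mu\to\infty$. This bound is immediate under (H2), which is assumed for (iii) in \cite{N2}. In general it follows from Theorem \ref{th:sing}, whose proof below does not use the present theorem.
\end{proof}

\subsection{Proof of Theorem \ref{th:sing}}
Where $v_\mu\ge t_0$, we measure the size of the bouncing by
\[
N(s)=E(s)+\Big|1+\frac{2s}{g(v_\mu(s))}\Big|.
\]
Under \eqref{conv}, $N_n(G_n\,\cdot)\to\cE+|W|/X$ in $C_{\rm loc}(I)$. The next lemma says that once the bouncing has died down, it cannot start again while $v_\mu$ is large.

\begin{lemma}\label{lem:damp}
For each $\nu\in(0,1/2]$ there is $K(\nu)>g(t_0)$ such that $N(s)\le\nu$ whenever $K(\nu)\le g(v_\mu(s))\le g(\mu)/K(\nu)$.
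\end{lemma}
\begin{proof}
Otherwise there are $\mu_n$ and $\hat s_n$ with
\[
N_n(\hat s_n)>\nu,\qquad g(v_n(\hat s_n))\to\infty,\qquad g(v_n(\hat s_n))/g(\mu_n)\to0.
\]
For the limit in Lemma \ref{lem:lim}, we have on $[\tau_k,\tau_{k+1}]$
\[
\cE+|W|/X\le a_k^2/2+\eta_k/\eta_{k+1}-1,
\]
and the right side tends to $0$. Fix $\tau_*<0$ such that $\cE+|W|/X<\nu$ on $[\tau_*,0)$. For large $n$ we have $\tau_*g(\mu_n)<\hat s_n$, and there is a first point $s_n\in(\tau_*g(\mu_n),\hat s_n)$ with $N_n(s_n)=\nu$. Since $\nu\le1/2$, the ratio $-s_n/g(v_n(s_n))$ lies in $[1/4,3/4]$, so $s_n\to-\infty$. By the choice of $\tau_*$, also $s_n/g(\mu_n)\to0$.

Now rescale with $G_n=-s_n$. Then $X_n(-1)\in[4/3,4]$, and a subsequence has a new limit \eqref{conv}. It satisfies
\[
\cE+|W|/X\le\nu\quad\text{on }(-\infty,-1]\subset I,\quad\text{with equality at }-1.
\]
Either $W(-1)<0$ or Lemma \ref{lem:key}(b) applies at $-1$. In both cases the set $\{\tau<-1:W(\tau)<0\}$ is not empty.

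On any component of this set, $\cE\le1/2$ gives $1\le-X'=cX^{1/q}\le3$. So $X$ is bounded there, and the component is bounded. Since $W$ is convex and negative on it, $W$ starts from $0$ at the left endpoint with a slope $-c_0$, where $0<c_0\le1$. By Lemma \ref{lem:key}(b), another component ends at that point with slope $c_0$. That component starts with a slope $-c_1$, and $c_0=T(c_1)$ by Lemma \ref{lem:arc}. Continuing backwards, we obtain $c_j\in(0,1]$ with $c_j=T(c_{j+1})<c_{j+1}$. The limit of this sequence is a fixed point of $T$ in $(0,1]$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sing}]
Fix $t_1>t_0$ with $g(t_1)>K(1/2)$, and define $s_n$ by $v_n(s_n)=t_1$. By Lemma \ref{lem:damp}, $s_n$ and $v_n'(s_n)$ are bounded. Since $\psi_n\le C$, the functions $v_n$ are locally uniformly bounded above, and so $v_n''$ is locally uniformly bounded. Along a subsequence, $s_n$ converges and $v_n\to V$ in $C^2_{\rm loc}(\R)$. The limit $V$ is a nonincreasing solution of \eqref{v} that takes the value $t_1$.

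Define $\phi$, $\psi$ and $N$ for $V$ as before. Lemma \ref{lem:damp} gives $N\le\nu$ wherever $V\ge t_1$ and $g(V)>K(\nu)$. Taking $\nu=1/2$, we find $-(g(V))'=\psi\ge1$ wherever $V\ge t_1$. Hence $V(s)\to\infty$ as $s\to-\infty$, and therefore $N(s)\to0$. In particular,
\begin{equation}\label{CV}
e^{2s}f'(V(s))\to0,\qquad\frac{g(V(s))}{-s}\to2\qquad\text{as }s\to-\infty.
\end{equation}
Being concave and strictly decreasing, $V$ has a single zero $S^*$, which is simple. Thus $\la(\mu_n)\to\la^*=e^{2S^*}$, and $u(\mu_n,r)\to U^*(r)=V(S^*+\log r)$ in $C^2_{\rm loc}((0,1])$. The pair $(\la^*,U^*)$ is a singular solution, and \eqref{CV} gives (C).
\end{proof}

\end{document}
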